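\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\begin{document}

\title[Square tilings and alternating links]{Square tilings and meridionally incompressible surfaces in the complements of generalized alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a link with a cellular alternating diagram on a closed surface $\Sigma$. We classify the essential, meridionally incompressible surfaces in the complement of $L$ in $\Sigma\times I$. They correspond bijectively to flat surfaces tiled by squares, one for each crossing, subject to an angle condition. The sum of the side lengths is minus the Euler characteristic, and twice the area is the intersection number of the top and bottom boundaries.

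Every multicurve on $\Sigma$ has a multiple which is the top boundary of such a surface, and it determines the sizes of the squares. This is a Hubbard--Masur theorem for alternating links, and a counterpart in every genus of the slope of a tangle. Every closed incompressible and meridionally incompressible surface in the complement of a non-split link in $S^3$ crosses each Turaev surface of the link in one of these surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Menasco's meridian lemma says that a closed incompressible surface in the complement of a non-split alternating link contains a meridian (\cite{M}). It was extended to almost alternating knots (\cite{A1}), to toroidally alternating knots (\cite{A2}), and to unions of two alternating 2-string tangles (\cite{EN}). Ozawa extended it to algebraically alternating knots (\cite{O}). His method is to describe the surfaces without meridians inside an algebraic tangle. They all have the same boundary slope, namely the reduced fraction of Krebes (\cite{Kr}).

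Every link in $S^3$ has a cellular alternating diagram on some Heegaard surface, for instance on a Turaev surface (\cite{DF}). So the general problem is to describe the surfaces without meridians near an alternating diagram of arbitrary genus. Hayashi (\cite{H}) and Howie and Purcell (\cite{HP}) carried Menasco's technique over to such diagrams in order to study spheres, annuli and tori. Lin proved the meridian lemma for closed surfaces which lie entirely in the thickened projection surface (\cite{L}).

In this paper we determine the surfaces which cross the thickened projection surface. They exist in abundance, and they are classified by tilings by squares. No primeness or representativity hypothesis is needed.

We use Menasco's standard position. The passage from a planar network to a rectangle tiled by squares is due to Brooks, Smith, Stone and Tutte (\cite{BS}). Tilings of other surfaces by means of real-valued harmonic functions and forms are studied in \cite{Ke,C}. Our harmonic functions take values in trees, as in Wolf's proof (\cite{Wo}) of the Hubbard--Masur theorem (\cite{HM}) and in the discrete theory of \cite{P}. A related maximum principle for alternating diagrams is used for orderability in \cite{BGW}.

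We do not decide when one of our surfaces can be completed to a closed incompressible surface in a given ambient manifold. In particular, we do not settle whether the meridian lemma holds for all quasi-alternating knots.

\subsection{Squarings of alternating diagrams}

Let $\Sigma$ be a closed connected oriented surface of genus $g$. Put $W=\Sigma\times[-1,1]$, with {\em top} $\partial_+W=\Sigma\times\{1\}$ and {\em bottom} $\partial_-W=\Sigma\times\{-1\}$. Throughout, $L\subset W$ has a {\em cellular alternating} diagram $D$. This means that $D$ has at least one crossing, all its faces are disks, and every edge has one over end and one under end.

Let $F$ be a compact surface properly embedded in $W-L$. It may be disconnected or one-sided. We call $F$ {\em m-essential} if the following hold.
\begin{enumerate}
\item[(E1)] Each component is $\pi_1$-injective in $W-L$, and is neither a sphere nor parallel into $\partial W$.
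\item[(E2)] No loop on $F$ is freely homotopic in $W-L$ to a meridian of $L$.
\item[(E3)] In the universal cover of $W-L$, a lift of a component of $F$ meets each boundary component in a connected or empty set.
\end{enumerate}
These are the homotopical forms of incompressibility, meridional incompressibility and boundary-incompressibility.

Around each crossing $c$ draw a small square $S_c\subset\Sigma$ whose diagonals are the two strands. It has two {\em over-corners} and two {\em under-corners}, and each of its sides lies in a face. A {\em pattern} $\sigma$ consists of the following data, up to isotopy.
\begin{enumerate}
\item Integers $d_c\ge0$, not all zero, and $d_c$ marked points in the interior of each side of $S_c$.
\item Disjoint arcs, called {\em chords}, which lie in the faces, outside the squares, and join all the marked points in pairs.
\end{enumerate}
We call $d_c$ the {\em size} of $c$, and say that $c$ is {\em active} if $d_c>0$. Remove the interiors of the active squares from $\Sigma$ and cut along the chords. The resulting components are the {\em gaps}. The boundary of a gap $R$ consists of chords, {\em side segments}, which join consecutive marked points of one side, and {\em corner segments}, which pass around a corner. The {\em angle} of $R$ is
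\[
\theta(R)=\pi\cdot\#\{\text{side segments}\}+\frac{\pi}{2}\cdot\#\{\text{corner segments}\}.
\]
A {\em squaring} of $D$ is a pattern in which every gap that is a disk has angle at least $2\pi$.

To explain the name, take a Euclidean square of side $d_c$ for each active crossing, and glue the unit segments centered at the marked points as the chords prescribe. We obtain a flat surface tiled by squares, in which all the over-diagonals are parallel because $D$ is alternating. A disk gap $R$ becomes a point of cone angle $\theta(R)$. If all gaps are disks, then this flat surface is homeomorphic to $\Sigma$.

A pattern also defines a surface $F_\sigma\subset W-L$. It consists of $d_c$ parallel saddles between the two strands over each $S_c$, and a vertical band over each chord. We write $\lambda_\pm=F_\sigma\cap\partial_\pm W$, and regard both as curve systems on $\Sigma$.

\begin{theorem}\label{classification}
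Let $g\ge1$. The map $\sigma\mapsto F_\sigma$ is a bijection from the squarings of $D$ to the isotopy classes of non-empty m-essential surfaces in $W-L$. Moreover,
\[
\chi(F_\sigma)=-\sum_c d_c,\qquad i(\lambda_+,\lambda_-)=2\sum_c d_c^2,
\]
where $i$ denotes the geometric intersection number.
\end{theorem}

\begin{example}
The Pythagorean tiling of the plane by squares of integer sides $p$ and $q$ descends to a tiling of a torus by two squares. It is a squaring of a cellular alternating diagram with two crossings. The corresponding surface has Euler characteristic $-(p+q)$, and $i(\lambda_+,\lambda_-)=2(p^2+q^2)$.
\end{example}

\begin{example}
Suppose that $D$ is a bipartite graph without bigon faces. Give size $2$ to one class of crossings and size $0$ to the other. In each face, join every marked point to the nearest marked point of the neighboring active crossing. The gap around an inactive crossing has angle $2\pi$, and the gap in the middle of a $2k$-gon has angle $k\pi$. Hence this is a squaring.
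\end{example}

\subsection{The slope of an alternating link}

A {\em multicurve} is a non-empty finite union of disjoint essential simple closed curves on $\Sigma$, possibly with parallel components. We write $N\lambda$ for $N$ parallel copies of $\lambda$. In an algebraic tangle, m-essential surfaces exist and their slope is unique. The next theorem is the corresponding statement for $L$.

\begin{theorem}\label{existence}
Let $g\ge1$ and let $\lambda$ be any multicurve. Then for some $N\ge1$ there is an m-essential surface in $W-L$ with top boundary $N\lambda$. For all such surfaces, the numbers $d_c/N$ depend only on $D$ and $\lambda$.
\end{theorem}

Thus the top boundary of an m-essential surface determines its Euler characteristic and the intersection number with its bottom boundary. It determines the surface up to finitely many choices.

The same argument works with hyperbolic structures in place of multicurves. A {\em half-turn} is a rotation of $\mathbb H^2$ through the angle $\pi$.

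\begin{theorem}\label{teichmuller}
Let $g\ge2$. Every discrete faithful representation $\pi_1(\partial_+W)\to PSL_2(\mathbb R)$ has a unique extension to $\pi_1(W-L)$ which sends all meridians to half-turns. The extension is discrete and faithful on $\pi_1(\partial_-W)$, and passing from the top to the bottom is a homeomorphism of the Teichm\"uller space of $\Sigma$.
\end{theorem}

\subsection{Closed surfaces}

\begin{theorem}\label{closed}
Let $W$ be embedded in the interior of a compact orientable 3-manifold $Y$ such that $Y-L$ is irreducible. Let $F\subset Y-L$ be a closed $\pi_1$-injective surface without sphere components, on which no loop is freely homotopic to a meridian. Then $F$ can be isotoped so that $F\cap W$ is empty or is $F_\sigma$ for a squaring $\sigma$.
\end{theorem}

\begin{corollary}
Suppose that $\Sigma$ is a Heegaard surface of $Y=S^3$ and that $F$ is non-empty. Then $F\cap W=F_\sigma$ for a squaring $\sigma$, and $g\ge1$. All but at most $4g-4$ gaps of $\sigma$ are disks of angle $2\pi$.
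\end{corollary}

\begin{proof}
The surface $F$ does not lie in a handlebody, so it meets $W$. If there are $n$ active crossings, then $\chi(\Sigma)=n-2\sum d_c+\sum\chi(R)$ and $\sum\theta(R)=4\pi\sum d_c-2\pi n$. Hence
\[
\sum_R\bigl(\theta(R)-2\pi\chi(R)\bigr)=(4g-4)\pi .
\]
By Lemma \ref{strip} (1), each term is a non-negative multiple of $\pi$, and it vanishes only for a disk of angle $2\pi$.
\end{proof}

For $g=0$ this is Menasco's lemma, which appears here as the Gauss--Bonnet theorem.

\section{Surfaces from squarings}

\subsection{The surface of a pattern}

Let $\sigma$ be any pattern. A saddle over $S_c$ is an octagon which separates the two strands in $S_c\times[-1,1]$. Four of its edges are vertical segments over marked points. Two lie on the top and cut off the under-corners, and two lie on the bottom and cut off the over-corners. Every component of $F_\sigma$ retracts to a 4-valent graph with one vertex for each saddle. So it has negative Euler characteristic and free fundamental group, it meets both the top and the bottom, and $\chi(F_\sigma)=-\sum d_c$.

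The system $\lambda_+$ meets an active square in $2d_c$ arcs parallel to the over-strand. We call the part of $S_c$ between two consecutive arcs a {\em strip}. The {\em central} strip is the one which contains the over-strand.

Direct each edge of $D$ from its over end to its under end. Each crossing has two incoming and two outgoing edges, and the boundary of each face is a directed cycle.

\begin{lemma}\label{strip}
\begin{enumerate}
\item A gap $R$ has equally many over-corner and under-corner segments. If this number is $m$ and $R$ has $j$ side segments, then $\theta(R)=(j+m)\pi$ and $j+m\ge1$.
\item Every component of $\Sigma-\lambda_+$ contains a strip.
\end{enumerate}
\end{lemma}

\begin{proof}
Directed edges enter $R$ at over-corners and leave it at under-corners, and they are balanced at each inactive crossing. Also $\partial R\ne\emptyset$. This gives (1). A component of $\Sigma-\lambda_+$ contains a gap. By (1), this gap has a side segment or an over-corner segment, and either of these leads into a strip.
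\end{proof}

By (1), a pattern is a squaring if and only if it has no disk gap with $(j,m)=(1,0)$ or $(0,1)$.

Now cut $W$ along $F_\sigma$. Over an active square we see $d_c-1$ {\em slabs} between consecutive saddles, and two balls, each containing one strand. We cut further along three kinds of disks, called {\em walls}.
\begin{enumerate}
\item A {\em side wall} is the vertical rectangle over a side segment.
\item The {\em upper wall} of an active crossing is the vertical disk, over the under-diagonal, between the highest saddle and the top. It meets $L$ once. It is bounded by an arc on that saddle and an arc across the central strip.
\item The {\em lower wall} is defined symmetrically.
\end{enumerate}
The resulting pieces are the slabs, and one {\em block} $B_R$ for each gap $R$. The block is $R\times[-1,1]$ together with half of one of the balls at each corner segment. It is again homeomorphic to $R\times[-1,1]$, and it contains the tangle with diagram $D\cap R$.

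The boundary of $B_R$ consists of a top $R_+$ and a bottom $R_-$, both copies of $R$, and an annular {\em belt} for each component of $\partial R$. A side wall crosses a belt from $R_+$ to $R_-$. An upper wall is attached to $R_+$ along an arc and misses $R_-$, and a lower wall does the opposite. The rest of the belt lies on $F_\sigma$. It is an annulus if the belt has no side wall, and otherwise it consists of the disks between consecutive side walls.

Let $R^\sharp$ be the union of $R_+$ and the $m$ upper walls of $B_R$. Each of the annuli and disks just described deformation retracts onto its intersection with $\partial R^\sharp$.

\subsection{Harmonic colorings}

In the rest of this section we assume $g\ge1$. Put $G=\pi_1(W-L)$ and $\Gamma=\pi_1(\partial_+W)$. Let $\tilde D$ be the preimage of $D$ in the universal cover $\tilde\Sigma$.

An {\em arc} of a diagram runs from one undercrossing to the next. Each arc $b$ passes over exactly one crossing, and we denote by $b'$ and $b''$ the two arcs which end there. Every arc of $D$ occurs exactly twice in the list of all $b'$ and $b''$. Since faces are directed cycles, any arc of $\tilde D$ can be reached from any other by steps $b\to b'$ and $b\to b''$.

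The Wirtinger presentation says that $G$ is generated by $\Gamma$ and the meridians $\mu_b$ of the arcs of $\tilde D$, based at the top, with relations
\[
\gamma\mu_b\gamma^{-1}=\mu_{\gamma b},\qquad \mu_{b''}=\mu_b^{\pm1}\mu_{b'}\mu_b^{\mp1}.
\]

Let $\Gamma$ act by isometries on $X$, where $X$ is a simplicial tree with unit edges or $\mathbb H^2$. A {\em coloring} is an equivariant map $u$ from the arcs of $\tilde D$ to $X$. Let $Au(b)$ be the midpoint of $u(b')$ and $u(b'')$. We call $u$ {\em harmonic} if $Au=u$. On a line this is the Fox coloring rule.

We use two standard inequalities for CAT(0) spaces (\cite[Section 2.1]{KS}). If $x$ and $y$ are the midpoints of $[x',x'']$ and $[y',y'']$, then
\begin{align}
d(x,y)&\le\tfrac12d(x',y')+\tfrac12d(x'',y''),\label{convex}\\
d(x,y)^2&\le\tfrac12d(x',y')^2+\tfrac12d(x'',y'')^2-\tfrac14\bigl(d(x',x'')-d(y',y'')\bigr)^2.\label{quadratic}
\end{align}

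\begin{lemma}\label{irreducible}
$W-L$ is irreducible.
\end{lemma}

\begin{proof}
Otherwise $G$ is a non-trivial free product, and $\Gamma$ fixes a vertex $v$ of the Bass--Serre tree. Each $\mu_b$ fixes exactly one point $u(b)$. Since $u(b'')=\mu_b^{\pm1}u(b')$, the coloring $u$ is harmonic. Apply (\ref{quadratic}) with $y'=y''=v$ and sum over the arcs of $D$. We get $u(b')=u(b'')$ for all $b$. Hence $u$ is constant and $G$ fixes its value, a contradiction.
\end{proof}

We regard $W$ as an orbifold with cone angle $\pi$ along $L$. Thus the orbifold group of a piece is obtained by killing the squares of the meridians. The orbifold group of $R^\sharp$ is
\[
\Lambda=\pi_1(R_+)*\mathbb Z_2*\dots*\mathbb Z_2,
\]
with one factor $\mathbb Z_2$ for each upper wall.

\begin{lemma}\label{free}
$\Lambda$ injects into the orbifold group of $B_R$. The same holds with the top and the bottom exchanged.
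\end{lemma}

\begin{proof}
Choose a faithful representation $\rho:\Lambda\to PSL_2(\mathbb R)$. It suffices to extend $\rho$ over $B_R$.

Lift $D\cap R$ to the universal cover of $R$. Its arcs are of two kinds. An arc of the first kind starts at an over-corner and passes over no crossing in $R$. Its meridian is the generator belonging to a lifted upper wall, and we color the arc by the center of the corresponding half-turn. An arc $b$ of the second kind passes over one inactive crossing, so $b'$ and $b''$ are defined.

Consider the $\rho$-equivariant colorings with these values on the arcs of the first kind, and let $A$ act on the arcs of the second kind. Since $D$ has an active crossing, there is $k$ such that every arc leads to an arc of the first kind in at most $k$ steps. By (\ref{convex}), $A^k$ contracts the supremum distance by the factor $1-2^{-k}$. Hence $A$ has a fixed point $u$. The half-turns about the points $u(b)$ satisfy the Wirtinger relations of the tangle, and give the extension. The second statement follows because $D$ is also alternating when seen from below.
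\end{proof}

\subsection{Squarings give m-essential surfaces}

\begin{lemma}\label{essential}
If $\sigma$ is a squaring, then $F_\sigma$ is m-essential and $\lambda_\pm$ are multicurves. Moreover, in $\tilde\Sigma$, the two arcs bounding a strip lie on different lines of the preimage of $\lambda_+$.
\end{lemma}

\begin{proof}
In this proof, universal covers are taken in the orbifold sense. The universal cover of any wall is a rectangle whose sides lie alternately over $F_\sigma$ and over $\partial W$. Let $\tilde V$ be the universal cover of a slab or a block. We call the components of the parts of $\partial\tilde V$ lying over $F_\sigma$ and over $\partial W$ the {\em $F$-faces} and the {\em $\partial$-faces}.

\begin{claim}\label{faces}
\begin{enumerate}
\item Every $F$-face is simply connected.
\item No face contains two sides of one lifted wall.
\item An $F$-face and a $\partial$-face meet in a connected or empty set.
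\end{enumerate}
\end{claim}

\begin{proof}
This is clear for a slab, which is an octagonal prism. Consider a block $B_R$, and let $E$ be a component of the part of $\partial B_R$ lying on $F_\sigma$. Recall that $j+m\ge2$ if $R$ is a disk.

(1) Suppose that $E$ is an annulus. Its core is homotopic to a boundary curve of $R^\sharp$. If $R$ is a disk, then $j=0$ and $m\ge2$. So in every case this curve has infinite order in $\Lambda$, and Lemma \ref{free} applies.

(2) Opposite sides of a lifted upper or lower wall are exchanged by a meridian, which has order two. By (1) and Lemma \ref{free}, the stabilizers of faces are torsion-free. So no face contains two opposite sides.

The two $\partial$-sides of a side wall lie on different components of $\partial W$. Its two $F$-sides both lie on $E$ only if it is the only side wall of its belt. In that case $E$ and the wall form an annulus whose core is homotopic to a boundary curve of $R^\sharp$. This curve is non-trivial in $\Lambda$, since $R$ is not a disk with $(j,m)=(1,0)$. Hence the two $F$-sides of a lift lie on different lifts of $E$.

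(3) By symmetry it suffices to consider $R_+$. Suppose that a lift of $E$ meets a lift of $R_+$ in two components. Then there is a path running monotonically along $E\cap\partial R^\sharp$, with ends on $R_+$, which passes around at least one upper wall and is homotopic relative to its ends into $R_+$. By Lemma \ref{free}, the homotopy can be made in $R^\sharp$.

The path spells a word in the free product $\Lambda$, with one letter of order two for each passage around an upper wall. Two consecutive such letters belong to the same wall only if $E$ is an annulus whose belt has just one upper wall. Then $R$ is not a disk, and the two letters are separated by a boundary loop of $R_+$, which is non-trivial. Hence no letter of order two cancels, and the word does not lie in $\pi_1(R_+)$. This is a contradiction.
\end{proof}

Let $N$ be a component of the orbifold $W$ cut along $F_\sigma$. The groups of the walls inject into those of the adjacent pieces. So $\tilde N$ is a tree of copies of the $\tilde V$, glued along rectangles.

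Consider a component of the part of $\partial\tilde N$ lying over $F_\sigma$, or of the part lying over $\partial W$. By Claim \ref{faces} (2), the adjacency graph of its faces maps locally injectively, hence injectively, to this tree. Thus the component runs along a subtree, with exactly one face in each piece of the subtree. By Claim \ref{faces} (1), the components over $F_\sigma$ are simply connected.

A component over $F_\sigma$ and a component over $\partial W$ have connected or empty intersection. Indeed, suppose that they meet in two pieces. Then each contains a side of every rectangle between these pieces, so they share a corner of each such rectangle. By Claim \ref{faces} (3), all these points are joined within the intersection.

We now reglue the components $N$, using regular neighborhoods of the one-sided components of $F_\sigma$ as additional pieces. All gluing surfaces are $\pi_1$-injective. Hence $F_\sigma$ is $\pi_1$-injective in the orbifold $W$, and therefore in $W-L$. This proves (E1), and shows that the curves of $\lambda_\pm$ are essential. A meridian has order two in the orbifold group, while the components of $F_\sigma$ have free fundamental groups. This proves (E2).

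The tree dual to the lines over $\lambda_\pm$ in a boundary plane maps to the tree dual to the lifts of $F_\sigma$. By the connectedness just proved, the map is locally injective, and hence injective. This gives (E3) in the orbifold universal cover, and therefore in the universal cover of $W-L$.

Finally, the two arcs bounding a lifted strip meet two different $F$-faces of one piece. For a non-central strip this piece is a slab, and for a central strip we use Claim \ref{faces} (2) for the upper wall. So they lie on different lifts of $F_\sigma$, and hence on different lines.
\end{proof}

\begin{lemma}\label{area}
If $\sigma$ is a squaring, then $i(\lambda_+,\lambda_-)=2\sum d_c^2$.
\end{lemma}

\begin{proof}
Identify an active square with $\{|x|+|y|\le d_c\}$. Draw $\lambda_+$ on the lines $x\in\frac12+\mathbb Z$ and $\lambda_-$ on the lines $y\in\frac12+\mathbb Z$. They cross $2d_c(d_c-1)$ times in the interior of the square. Both systems run along every chord. Since $D$ is alternating, $\lambda_+$ turns to the same hand whenever it leaves a given face. So when we separate the two systems at the marked points, they cross once along each of the $2\sum d_c$ chords. The total is $2\sum d_c^2$.

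The complementary region containing a gap has one vertex for each of its $j+2m$ chords and one for each of its $j$ side segments. If the gap is a disk, this makes $2(j+m)\ge4$ vertices. All other complementary regions are quadrilaterals. Thus there is no bigon, and the two multicurves are in minimal position.
\end{proof}

\section{Squarings from surfaces and from multicurves}

\subsection{Normal form}

The {\em weight} of a surface is the number of its intersections with the vertical crossing arcs of $L$. The next lemma holds for every $g\ge0$ and contains Theorem \ref{closed}.

\begin{lemma}\label{normal}
Let $Y$ and $F$ be as in Theorem \ref{closed}, except that $F$ may have boundary on $\partial Y$. Then $F$ is isotopic to a surface of least weight in its isotopy class whose intersection with $W$ is empty or is $F_\sigma$ for a squaring $\sigma$.
\end{lemma}

\begin{proof}
Let $Z$ be the 2-complex formed by $L$, the crossing arcs and one disk for each face of $D$. Then $W$ is a regular neighborhood of $Z$. Make $F$ transverse to $Z$, minimizing first the weight and then the number of closed curves in the faces. A closed curve which is innermost in a face bounds a disk in $F$, and by irreducibility it can be removed without increasing the weight. So there is none. After shrinking $W$ towards $Z$, the intersection $F\cap W$ is empty or is $F_\sigma$ for a pattern $\sigma$.

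Suppose that a disk gap has $(j,m)=(1,0)$. It contains no part of $D$, because $D$ is connected. So an arc of $F\cap Z$ and a subarc of a crossing arc bound a disk in a face. Pushing $F$ across this disk lowers the weight by two, a contradiction.

Suppose that a disk gap $R$ has $(j,m)=(0,1)$. Then its belt contains an annulus of $F$, whose core is homotopic to $\partial R^\sharp$. But $R^\sharp$ is a disk which meets $L$ once, so this core is homotopic to a meridian. This is again a contradiction.
\end{proof}

\subsection{The classification}

For a multicurve $\lambda$, let $T_\lambda$ be the tree dual to its preimage in $\tilde\Sigma$. The group $\Gamma$ acts on $T_\lambda$ with no proper invariant subtree.

A squaring $\sigma$ gives a coloring $u_\sigma$ in $T_{\lambda_+}$, by sending $b$ to the region which contains the part of $b$ between its undercrossing squares. Label each marked point in $\tilde\Sigma$ by the line through it, that is, by an edge of $T_{\lambda_+}$. By the last statement of Lemma \ref{essential}, $u_\sigma$ is harmonic and the labels satisfy the following rule.
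\begin{enumerate}
\item[($*$)] At the crossing under $b$, each side ending at the under-corner of $b'$ is labelled, from its over-corner on, by the edges of the geodesic from $u_\sigma(b)$ to $u_\sigma(b')$. The same holds for $b''$.
\end{enumerate}

\begin{proof} (of Theorem \ref{classification})
By Lemmas \ref{essential} and \ref{area}, it remains to show that the map is surjective and injective.

{\em Surjectivity.} We identify the ambient manifold with $Y=\Sigma\times[-2,2]$. Let $F$ be a non-empty m-essential surface. By Lemma \ref{irreducible}, we can put it in the position of Lemma \ref{normal}. The curves $F\cap\partial W$ are essential by Lemma \ref{essential}. So each component $P$ of $F\cap(\Sigma\times[1,2])$ is $\pi_1$-injective and is not a disk or a sphere.

Suppose that $P$ meets $\Sigma\times\{2\}$. By (E3), a lift of $P$ meets $\tilde\Sigma\times\{2\}$ in a single line. Hence $\pi_1(P)$ is generated by a boundary curve, and $P$ is an annulus whose other end lies on $\Sigma\times\{1\}$.

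Suppose that $P$ misses $\Sigma\times\{2\}$. Then it is two-sided. It is not closed, since it would be parallel to the boundary. An incompressible surface in a product whose boundary lies in one end is parallel into that end (\cite[Proposition 3.1]{Wa}). So an innermost such $P$ is parallel to the closure of a component of $\Sigma-\lambda_+$. By Lemma \ref{strip}, this component contains a strip. Take an arc $\alpha$ across the strip. It cobounds a disk $\Delta$ in the parallelism region with an arc $\alpha'\subset P$.

If the strip is central, we take $\alpha$ on the upper wall. Then $\alpha'$ and the other boundary arc of this wall form a loop on $F$ homotopic to a meridian, contrary to (E2). Otherwise the strip is part of the top of a slab. We extend $\Delta$ through the slab as far as the crossing arc, and push $F$ across the resulting disk. This lowers the weight by two, which is impossible.

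Hence every $P$ is an annulus joining the two ends of $\Sigma\times[1,2]$. The same holds in $\Sigma\times[-2,-1]$. In particular $F$ meets $W$, and straightening these annuli shows that $F$ is isotopic to $F_\sigma$.

{\em Injectivity.} Let $T$ be the tree dual to the lifts of $F_\sigma$ in the universal cover of $W-L$. It contains $T_{\lambda_+}$ by (E3). By (E2), $u_\sigma(b)$ is the only point of $T$ fixed by $\mu_b$. So by ($*$), the isotopy class of $F_\sigma$ determines the sizes, and the labels in $T$ of all marked points. It suffices to show that no label occurs on two chords in one face of $\tilde D$, for then the labels determine the chords.

Suppose that one does. A path across the face through these two chords uses an edge of $T$ twice, so it backtracks. Hence two chords on a single line are adjacent to a common region of the face. Reconnect their four ends in the other way through this region. The line becomes a line and a circle, and the labels are still constant along curves. The circle bounds a disk containing no other curve. The proof of Lemma \ref{strip} applies to this compact region, so it contains a strip. Both sides of the strip have the same label, contrary to Lemma \ref{essential}.
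\end{proof}

\subsection{Existence of harmonic colorings}

\begin{lemma}\label{harmonic}
Let $X=T_\lambda$ with $g\ge1$, or let $X=\mathbb H^2$ with $g\ge2$ and a discrete faithful action of $\Gamma$. Then there is a harmonic coloring $u$ in $X$. The distances $d(u(b'),u(b''))$ are the same for all harmonic colorings.
\end{lemma}

\begin{proof}
Choose a lift of each of the $n$ arcs of $D$. Sums over $b$ are taken over these lifts. The colorings form the complete CAT(0) space $X^n$, and $A$ is non-expanding on it by (\ref{quadratic}). If $u$ and $v$ are harmonic, then summing (\ref{quadratic}) gives
\[
\sum_b\bigl(d(u(b'),u(b''))-d(v(b'),v(b''))\bigr)^2\le0 .
\]
This proves the second statement. For existence, fix a coloring $o$.

Suppose that $g\ge2$, and let $u=A^ko$. The distance from $u$ to $Au$ is bounded independently of $k$. Put
\[
r_b=d(u(b),o(b)),\qquad r=\max_b r_b,\qquad s_b=d(u(b'),u(b'')).
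\]
By (\ref{quadratic}) with $y'=y''=o(b)$ and the triangle inequality,
\[
r_b^2\le\tfrac12r_{b'}^2+\tfrac12r_{b''}^2-\tfrac14s_b^2+O(r+1),
\]
with constants independent of $k$. When we sum over $b$, the terms $r_b^2$ cancel, and so $s_b=O(\sqrt{r+1})$. Thus the colors of neighboring arcs are at distance $O(\sqrt{r+1})$. Following a fixed path from $b$ to $\gamma b$, we see that each fixed $\gamma\in\Gamma$ moves $u(b)$ by $O(\sqrt{r+1})$.

On the other hand, $\Gamma$ contains two hyperbolic isometries of $X$ whose axes have no common end. One of them moves $u(b)$ by at least $r_b$ minus a constant. Hence $r$ is bounded independently of $k$. A non-expanding map of a complete CAT(0) space with a bounded orbit fixes the asymptotic center of that orbit. So $A$ has a fixed point.

If $g=1$, then $X$ is a line on which $\Gamma$ acts by translations. Write $u=o+v$, where $v$ is a function on the arcs of $D$. We must solve $v-Av=Ao-o$. On such functions $A$ is an irreducible doubly stochastic matrix, so a solution exists if $\sum_b(Ao-o)(b)=0$. Up to sign, this sum is half the total increment of $o$ along the directed edges of $D$. The edges are partitioned into the boundaries of the faces on their left, and the increment around each face is zero.
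\end{proof}

\begin{lemma}\label{realize}
Let $u$ be a harmonic coloring in $T_\lambda$ whose values are vertices. Then there is a squaring with $\lambda_+$ isotopic to $\lambda$.
\end{lemma}

\begin{proof}
Give the crossing under $b$ the size $d(u(b),u(b'))=d(u(b),u(b''))$. The sizes are not all zero, since $\Gamma$ fixes no point. Label the marked points by the rule ($*$), with $u$ in place of $u_\sigma$. Around a face, the labels spell a closed path in a tree. Cancelling backtracks one at a time, we join the marked points by disjoint chords whose two ends have the same label. We do this equivariantly, and get a pattern $\sigma$.

In $\tilde\Sigma$, each curve over $\lambda_+$ has a constant label, and each complementary region is assigned a vertex of $T_\lambda$. The labels met along an under-diagonal form the geodesic from $u(b')$ to $u(b'')$. So the two sides of any strip have different labels.

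Around a disk gap with $(j,m)=(1,0)$ or $(0,1)$, one curve would run along both sides of a strip. Hence $\sigma$ is a squaring, and the labels define an equivariant map $h:T_{\lambda_+}\to T_\lambda$ which sends edges to edges. By Lemma \ref{strip} (2), $h$ is locally injective at every vertex of valence two.

Suppose that two lines have the same label. Their stabilizers lie in one cyclic group, so the lines are parallel. The path in $T_{\lambda_+}$ which begins and ends with these two edges then has only vertices of valence two in its interior. So $h$ is injective on this path, a contradiction. Hence $h$ is injective. Its image is an invariant subtree, so $h$ is an isomorphism, and $\lambda_+$ is isotopic to $\lambda$.
\end{proof}

\begin{proof} (of Theorem \ref{existence})
By Lemma \ref{harmonic}, there is a harmonic coloring in $T_\lambda$. It lies in a product of closed edges, which is a unit cube in $T_\lambda^n$. On this cube, the distances between the colors of given arcs are piecewise affine functions with integer coefficients. Harmonicity is expressed by the equations
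\[
d(u(b),u(b'))=d(u(b),u(b''))=\tfrac12d(u(b'),u(b'')).
\]
So the harmonic colorings in the cube form a non-empty finite union of rational polytopes. Choose a rational point, with denominator $N$. It is a harmonic coloring by vertices of $T_{N\lambda}$, which is $T_\lambda$ subdivided and rescaled. Lemmas \ref{realize} and \ref{essential} give the required surface.

Conversely, by Theorem \ref{classification}, any m-essential surface with top boundary $N\lambda$ is some $F_\sigma$. After rescaling, $u_\sigma$ is a harmonic coloring in $T_\lambda$ with $d(u_\sigma(b'),u_\sigma(b''))=2d_c/N$, where $c$ is the crossing under $b$. By Lemma \ref{harmonic}, this number depends only on $D$ and $\lambda$.
\end{proof}

\begin{proof} (of Theorem \ref{teichmuller})
By the Wirtinger presentation, the required extensions correspond to the harmonic colorings in $\mathbb H^2$, where $\mu_b$ goes to the half-turn about $u(b)$. One exists by Lemma \ref{harmonic}.

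Let $u$ and $v$ be harmonic. By (\ref{convex}) and the maximum principle, $d(u(b),v(b))$ does not depend on $b$. Suppose that it is positive. Equality in (\ref{convex}) in $\mathbb H^2$ then forces the colors of $b$, $b'$ and $b''$ under $u$ and $v$ to lie on one geodesic. So the geodesic through $u(b)$ and $v(b)$ does not depend on $b$, and it is $\Gamma$-invariant. This is impossible, and hence $u=v$.

The extension defines a flat circle bundle over the exterior of $L$, whose Euler numbers on the boundary components add up to zero. The group of a boundary torus centralizes a half-turn. So it maps into a circle of rotations, and contributes zero. Hence the restrictions to the top and the bottom have the same Euler number. By Goldman's theorem (\cite{G}), a representation of $\pi_1(\Sigma)$ in $PSL_2(\mathbb R)$ is discrete and faithful if and only if its Euler number is $\pm(2g-2)$. So we obtain a self-map of Teichm\"uller space.

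The bound on $r$ in the proof of Lemma \ref{harmonic} applies to the harmonic coloring, and is locally uniform in the representation. Together with uniqueness, this shows that the map is continuous. Viewing $D$ from below gives its inverse.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A1} C. Adams et al., {\em Almost alternating links}, Topology Appl. {\bf 46} (1992), 151--165.

\bibitem{A2} C. Adams, {\em Toroidally alternating knots and links}, Topology {\bf 33} (1994), 353--369.

\bibitem{BGW} S. Boyer, C. McA. Gordon and L. Watson, {\em On L-spaces and left-orderable fundamental groups}, Math. Ann. {\bf 356} (2013), 1213--1245.

\bibitem{BS} R. L. Brooks, C. A. B. Smith, A. H. Stone and W. T. Tutte, {\em The dissection of rectangles into squares}, Duke Math. J. {\bf 7} (1940), 312--340.

\bibitem{C} E. Chien, {\em Square tilings of surfaces from discrete harmonic 1-chains}, Ph.D. thesis, Rutgers University, 2015.

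\bibitem{DF} O. Dasbach, D. Futer, E. Kalfagianni, X.-S. Lin and N. Stoltzfus, {\em The Jones polynomial and graphs on surfaces}, J. Combin. Theory Ser. B {\bf 98} (2008), 384--399.

\bibitem{EN} M. Eudave-Mu\~noz and M. Neumann-Coto, {\em Acylindrical surfaces in 3-manifolds and knot complements}, arXiv:math/0603589.

\bibitem{G} W. Goldman, {\em Topological components of spaces of representations}, Invent. Math. {\bf 93} (1988), 557--607.

\bibitem{H} C. Hayashi, {\em Links with alternating diagrams on closed surfaces of positive genus}, Math. Proc. Cambridge Philos. Soc. {\bf 117} (1995), 113--128.

\bibitem{HP} J. Howie and J. Purcell, {\em Geometry of alternating links on surfaces}, Trans. Amer. Math. Soc. {\bf 373} (2020), 2349--2397.

\bibitem{HM} J. Hubbard and H. Masur, {\em Quadratic differentials and foliations}, Acta Math. {\bf 142} (1979), 221--274.

\bibitem{Ke} R. Kenyon, {\em Tilings and discrete Dirichlet problems}, Israel J. Math. {\bf 105} (1998), 61--84.

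\bibitem{KS} N. Korevaar and R. Schoen, {\em Sobolev spaces and harmonic maps for metric space targets}, Comm. Anal. Geom. {\bf 1} (1993), 561--659.

\bibitem{Kr} D. Krebes, {\em An obstruction to embedding 4-tangles in links}, J. Knot Theory Ramifications {\bf 8} (1999), 321--352.

\bibitem{L} W. Lin, {\em A meridian lemma for fully alternating links in thickened surfaces}, arXiv:2203.06858.

\bibitem{M} W. Menasco, {\em Closed incompressible surfaces in alternating knot and link complements}, Topology {\bf 23} (1984), 37--44.

\bibitem{O} M. Ozawa, {\em Rational structure on algebraic tangles and closed incompressible surfaces in the complements of algebraically alternating knots and links}, Topology Appl. {\bf 157} (2010), 1937--1948.

\bibitem{P} D. Palmer, {\em Toward computing extremal quasiconformal maps via discrete harmonic measured foliations}, A.B. thesis, Harvard University, 2016.

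\bibitem{Wa} F. Waldhausen, {\em On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. {\bf 87} (1968), 56--88.

\bibitem{Wo} M. Wolf, {\em On realizing measured foliations via quadratic differentials of harmonic maps to $\mathbb R$-trees}, J. Anal. Math. {\bf 68} (1996), 107--120.

\end{thebibliography}

\end{document}
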